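\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\AJt}{AJ_{\mathrm{tr}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\title{Non-algebraic Hodge cycles in the cohomology of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
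\maketitle

\section*{Introduction}

Let $X$ be a proper complex variety, possibly singular. The part of
$H^{2p+i}(X,\Q)$ of weights $2p-1$ and $2p$ has a largest substructure
which is a Tate twist of a $1$-motive, called the Hodge $1$-motive.
Barbieri-Viale \cite[\S2.3]{BV} conjectured that it is obtained from
cycles of codimension $p$ on a smooth hypercovering $X_\bullet$ of $X$.
In particular its lattice, the group of \emph{Hodge cycles}, should come
from the cohomology of the complex $\NS^p(X_\bullet)$ of cycles modulo
algebraic equivalence.

If $X$ is smooth, this last statement is the Hodge conjecture. For $p=1$
it belongs to Deligne's conjecture on $1$-motives, which was proved up
to isogeny in \cite{BRS} and \cite{Ra}.

For $p>1$, simpler formulations were already known to fail. Bloch
\cite[Appendix~A]{Ja} glued two smooth threefolds along a surface, and
found a Hodge class which cannot be represented by cycles agreeing on
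that surface up to rational equivalence. Passing to algebraic
equivalence removes this obstruction. A variant due to Srinivas
\cite[\S5]{BV} shows that one must also impose a condition on an
extension class, and this condition is part of the definition of a Hodge
cycle. Barbieri-Viale's conjecture is compatible with both examples.

Here we show that the conjecture is false for every $p\ge3$ and
$i\ge0$. The least dimension in which a non-algebraic Hodge cycle occurs
is exactly $p+i+2$ (Theorem \ref{thm:one}); the first example is a union
of two smooth fivefolds. There are also counterexamples which are normal
and rational, with a single singular point and arbitrarily many
independent non-algebraic Hodge cycles (Theorem \ref{thm:two}). These
results are unconditional.

The deep input is Nori's theorem \cite{No} that the Abel--Jacobi map
does not detect the whole Griffiths group. We realise his cycles as
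obstructions to gluing, in such a way that no other choice of cycles on
the components can cancel them. In the last section we show that,
granting the usual Hodge conjecture, this is the only source of
non-algebraic Hodge cycles. The case $p=2$, which we do not decide, then
becomes equivalent to a conjecture of Nori about smooth varieties.

\section{Hodge $1$-motives}

A variety is a reduced separated scheme of finite type over $\C$, not
necessarily irreducible. Cohomology, Chow groups, motives and Hodge
structures have rational coefficients, and mixed Hodge structures are
graded-polarisable. For $V$ smooth and projective, $\NS^p(V)$ is
$\CH^p(V)$ modulo algebraic equivalence, and
$\Griff^p(V)=\ker(\NS^p(V)\to H^{2p}(V))$.

\subsection*{The weight complex}

Gillet and Soul\'e \cite[Theorem 2 and \S3.1]{GS1} attach to each
variety $U$ a complex $t(U)$ of Chow motives, well defined up to
homotopy, with the following properties.
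\begin{itemize}
\item[(W1)] It is contravariant for proper morphisms. If $X$ is proper
  and $X_\bullet\to X$ is a proper hypercovering by smooth projective
  varieties, then $t(X)$ is the complex of the motives of the $X_j$,
  with differential $d$ the alternating sum of the face
  maps.\footnote{Hyperenvelopes are used in \cite{GS1}. For general
  proper hypercoverings, with rational coefficients, see \cite{GS2}.}
\item[(W2)] It can be represented by a complex in degrees $j\ge0$ whose
  $j$-th term is the motive of a smooth projective variety of dimension
  at most $\dim U-j$.
\item[(W3)] For $Z\subset U$ closed there is a distinguished triangle
  $t(U\setminus Z)\to t(U)\to t(Z)$.
\item[(W4)] $t(U\times U')\simeq t(U)\otimes t(U')$.
\end{itemize}
Applying the additive functors $\NS^p$ and $H^{2p}$, we get a cycle map
\[
cl\colon N^{p,i}(U)=H^i\bigl(\NS^p(t(U))\bigr)\longrightarrow
G^{p,i}(U)=H^i\bigl(H^{2p}(t(U))\bigr).
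\]
For $U$ smooth and projective this is the usual cycle map if $i=0$, and
both groups vanish if $i>0$. For $X$ proper,
$G^{p,i}(X)=\Gr^W_{2p}H^{2p+i}(X)$ by \cite[\S8]{De}. We write
$\Alg^{p,i}(X)$ for the image of $cl$, and call its elements
\emph{algebraic}.

\subsection*{The Hodge cycles}

Let $M$ be a Hodge structure of weight $2p-1$, and $M_a$ its largest
substructure of type $\{(p,p-1),(p-1,p)\}$. Put
\[
J(M)=\Ext^1(\Q(-p),M),\qquad T(M)=J(M)/J(M_a).
\]
Thus $J(M)$ is the intermediate Jacobian tensored with $\Q$, and
$J(M_a)$ is its abelian part. Polarisable Hodge structures form a
semisimple category, so the additive functor $T$ is exact.

Let $V$ be smooth and projective. A homologically trivial
$z\in\CH^p(V)$ has an Abel--Jacobi class $AJ(z)\in J(H^{2p-1}(V))$. If
$z$ is algebraically trivial, this class comes from the Jacobian of a
curve, so it lies in the abelian part. Hence there is an induced map
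\[
\AJt\colon\Griff^p(V)\to T(H^{2p-1}(V)).
\]

Now let $X$ be proper and $H=H^{2p+i}(X)$. Pulling back the extension
\[
0\to\Gr^W_{2p-1}H\to W_{2p}H/W_{2p-2}H\to\Gr^W_{2p}H\to0
\]
defines a map $e\colon\Hom(\Q(-p),\Gr^W_{2p}H)\to J(\Gr^W_{2p-1}H)$.
Following \cite{BV}, a Hodge class $\alpha\in\Gr^W_{2p}H$ is a
\emph{Hodge cycle} if $e(\alpha)$ lies in the abelian part. We denote
the space of Hodge cycles by $\Hdg^{p,i}(X)$. Up to isogeny, the Hodge
$1$-motive is the map $e$ from $\Hdg^{p,i}(X)$ to the abelian part.

Barbieri-Viale's conjecture identifies this $1$-motive with the image of
the connecting map
$H^i(\NS^p(X_\bullet))\to H^{i+1}(J^p_{\mathrm{alg}}(X_\bullet))$, where
$J^p_{\mathrm{alg}}$ is the Abel--Jacobi image of the algebraically
trivial cycles. We only use what it says about lattices:
\begin{equation}\label{eq:conj}
\Alg^{p,i}(X)\overset{?}{=}\Hdg^{p,i}(X).
\end{equation}

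Extension classes will be computed as Abel--Jacobi classes of restricted
cycles. This principle goes back to Carlson \cite{Ca}. The form we need
is Jannsen's \cite[9.5]{Ja}, and we apply it as Davidescu and Scholl
\cite[\S2]{DS} do for line bundles in $\ell$-adic cohomology.

Recall from \cite{Be} that an object $B$ of the bounded derived category
of mixed Hodge structures is the sum of its shifted cohomology objects,
and that there is an exact sequence
\begin{multline*}
0\to\Ext^1(\Q(-p),H^{2p-1}B)\to\Hom(\Q(-p)[-2p],B)\\
\to\Hom(\Q(-p),H^{2p}B)\to0.
\end{multline*}
For $B=R\Gamma(V)$, a cycle $z\in\CH^p(V)$ has a functorial class in the
middle group, which is $AJ(z)$ when $z$ is homologically trivial.

\begin{lem}\label{lem:ext}
Let $K\to A\xrightarrow{\phi}B$ be a distinguished triangle, and let
$x\colon\Q(-p)[-2p]\to A$ satisfy $H^{2p}(\phi x)=0$. The pullback along
$H^{2p}(x)$ of
\[
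0\to\coker H^{2p-1}(\phi)\to H^{2p}K\to\ker H^{2p}(\phi)\to0
\]
is classified, up to sign, by the image of
$\phi x\in\Ext^1(\Q(-p),H^{2p-1}B)$.
\end{lem}

\begin{proof}
Completing $(x,\mathrm{id}_B)$ to a morphism of triangles, we reduce to
$A=\Q(-p)[-2p]$. Projecting $B$ onto a summand, we may also assume
$B=M[1-2p]$. The assertion is then the usual identification of
$\Hom(\Q(-p),M[1])$ with the group of extensions.
\end{proof}

\begin{prop}\label{prop:test}
Let $X_\bullet\to X$ be as in \textup{(W1)}. Let $z\in\CH^p(X_i)$ be such
that $dz$ is homologically trivial, and let $\alpha\in G^{p,i}(X)$ be
its class. Then $\alpha$ is a Hodge cycle if and only if
$\AJt(dz)\in d\,T(H^{2p-1}(X_i))$. In particular
$\Alg^{p,i}(X)\subset\Hdg^{p,i}(X)$.
\end{prop}

\begin{proof}
Filter $K=R\Gamma(X_\bullet)$ by simplicial degree, discarding degrees
too large to affect $H^{2p+i}$, and consider
$K\leftarrow K^{\ge i}\to K^{\ge i}/K^{\ge i+2}$. The spectral sequences
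of these three filtered complexes degenerate at $E_2$ for weight
reasons. Put
\begin{align*}
M&=\coker\bigl(d\colon H^{2p-1}(X_i)\to H^{2p-1}(X_{i+1})\bigr),\\
L&=\ker\bigl(d\colon H^{2p}(X_i)\to H^{2p}(X_{i+1})\bigr),
\end{align*}
and $M'=H^{i+1}(H^{2p-1}(X_\bullet))\subset M$. Taking
$W_{2p}/W_{2p-2}$ of $H^{2p+i}$ of the three complexes gives a
commutative diagram
\[
\begin{CD}
0@>>>M'@>>>W_{2p}H/W_{2p-2}H@>>>G^{p,i}(X)@>>>0\\
@. @| @AAA @AAA\\
0@>>>M'@>>>E'@>>>L@>>>0\\
@. @VVV @VVV @|\\
0@>>>M@>>>E@>>>L@>>>0
\end{CD}
\]
with exact rows. By Lemma \ref{lem:ext} for
$d\colon R\Gamma(X_i)\to R\Gamma(X_{i+1})$, the image of $e(\alpha)$ in
$J(M)$ is that of $\pm AJ(dz)$. Since $T$ is exact, $T(M')$ injects into
$T(M)=\coker T(d)$. This proves the criterion. An algebraic class has a
representative $z$ with $dz$ algebraically trivial, and then
$\AJt(dz)=0$.
\end{proof}

So \eqref{eq:conj} asks for the vanishing of the non-negative integer
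\[
\delta^{p,i}(X)=\dim\Hdg^{p,i}(X)-\dim\Alg^{p,i}(X).
\]

\subsection*{The cycles of Nori}

We use the following case of \cite[Theorem 1]{No}. Let $Q$ be a smooth
connected projective variety, and let $\xi\in\CH^p(Q)$ have nonzero
cohomology class. Let $Y\subset Q$ be a very general complete
intersection of hypersurfaces of sufficiently large degrees, with
$\dim Y>p$. Then $\xi|_Y$ is nonzero in $\NS^p(Y)$.

Let $p\ge3$. As in \cite{No}, take for $Q$ a smooth quadric of dimension
$2p$, and let $\xi=\Lambda-\Lambda'$ be the difference of two $p$-planes
from opposite rulings. We choose them to meet in at most a point. Fix
$n$ with $p<n\le2p-2$, take $Y$ as above of dimension $n$, and put
$z=\xi|_Y$.

Since $Y$ is a complete intersection in $\PP^{2p+1}$, its cohomology
outside degree $n$ is spanned by powers of the hyperplane class. As
$2p-1>n$ and $z$ has degree zero, we obtain
\begin{equation}\label{eq:nori}
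H^{2p-1}(Y)=0,\qquad 0\ne z\in\Griff^p(Y).
\end{equation}
By Bertini's theorem, $\Lambda\cap Y$ and $\Lambda'\cap Y$ are smooth of
dimension $n-p$, and they are disjoint.

\section{The counterexamples}

\begin{thm}\label{thm:one}
Let $i\ge0$.

(i) Let $p\ge0$. If $X$ is proper of dimension at most $p+i+1$, then
$\delta^{p,i}(X)=0$.

(ii) For every $p\ge3$ there is a projective variety $X$ of dimension
$p+i+2$ with $\delta^{p,i}(X)>0$. If $i=0$, one can take for $X$ a union
of two smooth varieties crossing transversally, and the non-algebraic
class comes from a morphism $\Q(-p)\to H^{2p}(X)$.
\end{thm}

\begin{proof}
(i) Represent $t(X)$ as in (W2), by varieties $V_j$. By semisimplicity,
a Hodge class in $G^{p,i}(X)$ is represented by a Hodge class in
$H^{2p}(V_i)$ killed by $d$. We have $\dim V_i\le p+1$, and the Hodge
conjecture is known for cycles of dimension at most one. So this
representative is the class of a cycle $z$. As $\dim V_{i+1}\le p$, the
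homologically trivial cycle $dz$ is a zero-cycle, and is therefore
algebraically trivial. Thus $z$ defines an element of $N^{p,i}(X)$.

(ii) Suppose first that $i=0$. As in Bloch's example, we glue two copies
of a blow-up along a divisor. Our divisor has two components, so that
the restrictions of a cycle to them can be compared.

Take $(Y,z)$ as in \eqref{eq:nori} with $n=p+1$. Then $z$ is supported
on the smooth curve $C=(\Lambda\cup\Lambda')\cap Y$, with multiplicity a
locally constant function $\varepsilon\colon C\to\{\pm1\}$. Let
$\sigma\colon Y'\to Y$ be the blow-up along $C$, and let $V$ be the
blow-up of $Y\times\PP^1$ along $C\times\{0,\infty\}$. The strict
transforms $D_0$, $D_\infty$ of $Y\times\{0\}$, $Y\times\{\infty\}$ are
disjoint copies of $Y'$. Put $D=D_0\cup D_\infty$.

\begin{prop}\label{prop:ends}
(a) There exists $Z\in\CH^p(V)$ with $Z|_{D_0}=\sigma^*z$ and
$Z|_{D_\infty}=0$.

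(b) Every $\gamma\in\Griff^p(V)$ satisfies
$\gamma|_{D_0}=\gamma|_{D_\infty}$ in $\NS^p(Y')$.
\end{prop}

\begin{proof}
(a) Let $\mathcal N$ be the normal bundle of $C$ in $Y$, which has rank
$p$. The exceptional divisor over $C\times\{0\}$ is the bundle of lines
$\PP(\mathcal N\oplus\cO)$. Let $j$ be its inclusion in $V$, let
$\zeta=c_1(\cO(1))$, and set
\[
Z=j_*\Bigl(\varepsilon\sum_{a=0}^{p-1}c_a(\mathcal N)\,
\zeta^{p-1-a}\Bigr).
\]
This exceptional divisor misses $D_\infty$. It meets $D_0$ transversally
in the exceptional divisor $\PP(\mathcal N)$ of $\sigma$, on which the
sum restricts to $c_{p-1}(\mathcal N/\cO(-1))$. So $Z|_{D_0}=\sigma^*z$
by the key formula \cite[Proposition 6.7(a)]{Fu}.

(b) The motive of $V$ is the direct sum of the motive of $Y\times\PP^1$
and of Tate twists of the motive of $C$. The Griffiths groups of a curve
vanish, so $\gamma$ is pulled back from $\NS^p(Y\times\PP^1)$. A class
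on $Y\times\PP^1$ has the same restriction to $Y\times\{0\}$ and to
$Y\times\{\infty\}$.
\end{proof}

In the total space of $\cO_V(D)$, let $X$ be the union of the zero
section and the graph of the canonical section. It consists of two
copies of $V$ crossing transversally along $D$. It is closed in
$\PP(\cO\oplus\cO(D))$, hence projective, and it has dimension $p+2$.

By (a), $Z|_D$ is homologically trivial. The Mayer--Vietoris triangle
\[
R\Gamma(X)\to R\Gamma(V)\oplus R\Gamma(V)\to R\Gamma(D)
\]
therefore shows that $\alpha=([Z],0)$ lies in $\Gr^W_{2p}H^{2p}(X)$. By
Lemma \ref{lem:ext}, $e(\alpha)$ is up to sign the image of
$AJ(Z|_D)=(\sigma^*AJ(z),0)$. This vanishes because $H^{2p-1}(Y)=0$. So
$\alpha$ is a Hodge cycle. As $H^{2p}(X)$ has only the weights $2p-1$
and $2p$, the class $\alpha$ even lifts to a morphism
$\Q(-p)\to H^{2p}(X)$.

Suppose that $\alpha=cl(a)$ with $a\in N^{p,0}(X)$. The restrictions of
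$a$ to the two components have the form $Z+\gamma_1$ and $\gamma_2$,
with $\gamma_1,\gamma_2\in\Griff^p(V)$. By functoriality they agree in
$\NS^p(D)$. Writing $\gamma=\gamma_2-\gamma_1$, we find
\[
\gamma|_{D_0}=\sigma^*z,\qquad\gamma|_{D_\infty}=0.
\]
By (b), $\sigma^*z=0$ in $\NS^p(Y')$. Hence $z=\sigma_*\sigma^*z=0$ in
$\NS^p(Y)$, contrary to \eqref{eq:nori}. This proves
$\delta^{p,0}(X)>0$.

To increase $i$, let $B$ be a nodal plane cubic. Its cohomology in
degrees $0$, $1$, $2$ is $\Q$, $\Q$, $\Q(-1)$. Apply (W3) to
$\{0,\infty\}\subset\PP^1$, and then to the node, which is a retract of
$B$. This gives
$t(B)\simeq\mathbf1\oplus\mathbf1[-1]\oplus\mathbb L$, where $\mathbb L$
is the Lefschetz motive.

For any proper $X'$, the K\"unneth formula now expresses
$\dim\Hdg^{p,i}(X'\times B)$ as a sum of three terms, and (W4) does the
same for $\dim\Alg^{p,i}(X'\times B)$. Subtracting, we get for $i\ge1$
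\[
\delta^{p,i}(X'\times B)=\delta^{p,i}(X')+\delta^{p,i-1}(X')
+\delta^{p-1,i}(X')\ge\delta^{p,i-1}(X').
\]
Hence $\delta^{p,i}(X\times B^i)>0$, and $X\times B^i$ has dimension
$p+i+2$.
\end{proof}

These varieties are reducible. To obtain normal ones we collapse a
subvariety to a point. The next lemma, a variant of Jouanolou's device,
makes this possible after passing to a projective bundle.

\begin{lem}\label{lem:contract}
Let $R$ be a smooth connected projective variety, and $S\subsetneq R$ a
nonempty connected closed subvariety. There exist a projective bundle
$P\to R$, a lifting of $S$ to $P$, and a morphism $f\colon P\to X$ onto
a normal projective variety, such that $f(S)$ is a point $x$ and $f$
induces an isomorphism $P\setminus S\simeq X\setminus\{x\}$. If $R$ and
$S$ are defined over an algebraically closed subfield of $\C$, so is
$X$.
\end{lem}

\begin{proof}
Embed $R$ in the space of lines of a vector space $E$, so that
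$\cO(-1)\subset E\otimes\cO$. Choose forms $F_1,\dots,F_c$ of the same
degree $\ell$ which cut out $S$ in $R$. Choose forms $G_1,\dots,G_r$ of
degree $\ell+1$ with no common zero on $R$, where $r\ge2$. The map
\[
\cO\oplus\cO(-1)^{cr}\to\cO(\ell)^c,\qquad
(s,(u_{ab}))\mapsto\Bigl(sF_a-\sum_bG_bu_{ab}\Bigr)_a
\]
is surjective. Its kernel is therefore a vector bundle, of rank at least
two. Let $P$ be its bundle of lines.

Then $P$ is a closed subvariety of $R\times\PP(\C\oplus E^{cr})$. Let
$g$ be the second projection and $v=[1:0]$. The set $g^{-1}(v)$ is
$S\times\{v\}$, which is the required lifting. On the open set where
$u_{ab}\ne0$, the projection to $R$ is given by $[u_{ab}]$, so it
factors through $g$. Hence $g$ is a closed immersion over the complement
of $v$. Take for $f$ the Stein factorisation of $g$. Since $S$ is
connected, $X$ has just one point above $v$.
\end{proof}

In this situation $H^j(X)=H^j(P,S)$ for $j>0$, and we have an exact
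sequence of mixed Hodge structures
\begin{equation}\label{eq:pair}
H^{j-1}(P)\to H^{j-1}(S)\to H^j(X)\to H^j(P)\to H^j(S).
\end{equation}
For $p>0$ the groups $N^{p,i}$ and $G^{p,i}$ of a point vanish. Applying
(W3) to $\{x\}\subset X$ and to $S\subset P$ then gives
\begin{equation}\label{eq:shift}
\begin{aligned}
N^{p,0}(X)&=\ker\bigl(N^{p,0}(P)\to N^{p,0}(S)\bigr),\\
N^{p,i+1}(X)&=\coker\bigl(N^{p,i}(P)\to N^{p,i}(S)\bigr)
\qquad(i\ge0).
\end{aligned}
\end{equation}
The same formulae hold for $G$, compatibly with $cl$.

We shall always take for $R$ a variety with a cell decomposition. Then
$X$ is rational, $P$ has no odd cohomology, and
$cl\colon N^{p,i}(P)\to G^{p,i}(P)$ is bijective for all $i$.

\begin{thm}\label{thm:two}
Let $p\ge3$, $i\ge0$ and $m\ge1$. There is an irreducible normal
rational projective variety $X$, smooth outside one point, such that
$W_{2p}H^{2p+i}(X)$ is a direct sum of copies of $\Q(-p)$ and
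$\delta^{p,i}(X)\ge m$.
\end{thm}

\begin{proof}
The condition on $W_{2p}$ makes every element of $G^{p,i}(X)$ a Hodge
cycle. Once it holds, $\delta^{p,i}(X)$ is therefore the dimension of
the cokernel of $cl$. We use induction on $i$.

For $i=0$, take $(Y,z)$ as in \eqref{eq:nori} with $n=2p-2$. Since $n$
is even, $Y$ has no odd cohomology. Apply Lemma \ref{lem:contract} to
$S=Y^m\subset R=Q^m$. By \eqref{eq:pair}, $H^{2p}(X)$ injects into
$H^{2p}(P)$, so it is a sum of copies of $\Q(-p)$. By \eqref{eq:shift},
restriction to $S$ identifies the cokernel of $cl$ with
\[
\Griff^p(S)\cap\operatorname{im}\bigl(\NS^p(P)\to\NS^p(S)\bigr).
\]
This space contains the pullbacks of $z$ under the $m$ projections
$S\to Y$. Restricting them to the $m$ slices through a point of $S$
shows that they are linearly independent.

Now let $S$ have the stated properties for $i$. Apply Lemma
\ref{lem:contract} to an embedding of $S$ in a projective space $R$. As
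$H^{2p+i+1}(P)$ is pure of weight greater than $2p$, the sequence
\eqref{eq:pair} shows that $W_{2p}H^{2p+i+1}(X)$ is a quotient of
$W_{2p}H^{2p+i}(S)$. So it is again a sum of copies of $\Q(-p)$. The
image of $G^{p,i}(P)$ in $G^{p,i}(S)$ consists of algebraic classes, and
\eqref{eq:shift} therefore gives
\[
G^{p,i+1}(X)/\Alg^{p,i+1}(X)\simeq G^{p,i}(S)/\Alg^{p,i}(S).\qedhere
\]
\end{proof}

\section{Further remarks}

Our examples need $p\ge3$, and they involve very general hypersurfaces.
The next result shows what it would mean to remove either restriction.

\begin{thm}\label{thm:three}
Fix $p\ge1$ and an algebraically closed subfield $k\subset\C$. Consider
the following statements about complex varieties which can be defined
over $k$.
\begin{itemize}
\item[(a)] $\delta^{p,i}(X)=0$ for every proper $X$ and every $i\ge0$.
\item[(b)] $\delta^{p,0}(X)=0$ for every normal rational projective $X$
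  with at most one singular point.
\item[(c)] $\AJt$ is injective on $\Griff^p(Y)$ for every smooth
  projective $Y$.
\end{itemize}
Then (a) implies (b), and (b) implies (c). If the Hodge conjecture is
true, then (c) implies (a).
\end{thm}

\begin{proof}
The first implication is trivial. Assume (b). Let $Y$ be connected, and
let $z\in\CH^p(Y)$ be homologically trivial with $\AJt(z)=0$. After
specialising $z$ within its algebraic equivalence class, we may suppose
that it is defined over $k$.

The Chern character is surjective, so $z$ is a polynomial in Chern
classes of vector bundles. After twisting, we may take these bundles to
be globally generated, and include a very ample line bundle among them.
They embed $Y$ in a product $R$ of Grassmannians, and $z=\xi|_Y$ for
some $\xi\in\CH^p(R)$. Adding a factor if necessary, we have $Y\ne R$.

Apply Lemma \ref{lem:contract} to $Y\subset R$. The pullback of $\xi$ to
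$P$ defines a class $\alpha\in G^{p,0}(X)$. By \eqref{eq:pair} and Lemma
\ref{lem:ext},
\[
\Gr^W_{2p-1}H^{2p}(X)=H^{2p-1}(Y),\qquad e(\alpha)=\pm AJ(z).
\]
So $\alpha$ is a Hodge cycle, and by (b) it is algebraic. Its only
lifting to $\NS^p(P)$ is the pullback of $\xi$. By \eqref{eq:shift} this
lifting restricts to zero on $Y$, that is, $z=0$ in $\NS^p(Y)$. This
proves (c).

Finally assume (c) and the Hodge conjecture. Choose $X_\bullet\to X$
over $k$, and let $\alpha\in\Hdg^{p,i}(X)$. Represent $\alpha$ by a
cycle $z\in\CH^p(X_i)$ with $dz$ homologically trivial. By Proposition
\ref{prop:test}, $\AJt(dz)=du$ for some $u\in T(H^{2p-1}(X_i))$.

By semisimplicity there is a morphism of Hodge structures
\[
s\colon H^{2p-1}(X_{i+1})\to H^{2p-1}(X_i)\qquad\text{with}\quad dsd=d.
\]
By the Hodge conjecture it is induced by a correspondence, which we also
call $s$. The cycle $z'=z-s(dz)$ has the same cohomology class as $z$,
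and
\[
\AJt(dz')=du-dsdu=0.
\]
By (c), $dz'$ is algebraically trivial, so $\alpha$ is algebraic.
\end{proof}

For $p=2$ and $k=\C$, statement (c) is a conjecture of Nori \cite{No}.
Over $\Qbar$, the Bloch--Beilinson conjecture predicts that $AJ$ is
injective on homologically trivial cycles modulo rational equivalence.

\begin{cor}
Assume the Hodge conjecture.

(i) The equality \eqref{eq:conj} holds for $p=2$, all $i$ and all proper
$X$ if and only if Nori's conjecture is true.

(ii) If the Bloch--Beilinson conjecture is true, then \eqref{eq:conj}
holds for all $p\ge1$, all $i$ and all proper $X$ defined over $\Qbar$.
\end{cor}

\begin{proof}
Part (i) is a special case of Theorem \ref{thm:three}. For (ii) we check
(c) with $k=\Qbar$. Let $M=H^{2p-1}(Y)$. The Hodge structure $M_a(p-1)$
is a direct summand of the $H^1$ of a curve. So by the Hodge conjecture
there is a self-correspondence $\pi$ of $Y$ which factors through a
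curve and acts on $M$ as a projector onto $M_a$. By specialisation we
may take $\pi$ and its factorisation to be defined over $\Qbar$.

Let $z$ be a homologically trivial cycle over $\Qbar$ with $\AJt(z)=0$.
Then $AJ(z-\pi z)=0$, so $z=\pi z$. But $\pi z$ is the image of a
homologically trivial divisor on a curve, and is therefore algebraically
trivial.
\end{proof}

Lastly, one might try to repair \eqref{eq:conj} by replacing algebraic
equivalence with another adequate equivalence relation $\sim$, at least
as fine as homological equivalence. The construction in the proof of
Theorem \ref{thm:three} attaches a class $\alpha$ to any homologically
trivial $z\in\CH^p(Y)$. This class comes from cycles modulo $\sim$
exactly when $z\sim0$, and it is a Hodge cycle exactly when
$\AJt(z)=0$. So the only possible choice in codimension $p$ is the
relation defined by the vanishing of the cohomology class and of $\AJt$.

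\end{document}
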